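\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Red}{\R^d}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\Vi}{\mathcal{V}}
\newcommand{\V}{\mathrm{Vol}}
\newcommand{\Ball}{\mathbf{B}^d}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Colorful Helly-type Theorems for Homothets of Intersections of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C_1,\dots,\C_{2d}$ be finite families of convex bodies in $\Red$, and let
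$L_i$ be a convex body containing the intersection of $\C_i$. We show that one
can pick a member of each family so that, for some $k$, the intersection of the
sets picked is covered by a translate of $25d^3L_k$. As a consequence, volume,
surface area, diameter, width, and every other monotone, homogeneous and
translation invariant notion of size satisfy a colorful Helly theorem with $2d$
color classes and a polynomial loss in scale. We also prove matroid versions,
one of which answers a question of Sarkar, Xue and Sober\'on.
\end{abstract}

\maketitle

\section{Introduction}

Helly's Theorem says that \emph{a finite family of convex sets in $\Red$ has a
common point as soon as every $d+1$ of its members have one.}

The \textbf{Colorful Helly Theorem} of Lov\'asz (see \cite{Bar82}) deals with
$d+1$ finite families of convex sets, called color classes. A \emph{colorful
selection} consists of one member of each class. \emph{If every colorful
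selection has a common point, then so does one of the color classes.}

The \textbf{Quantitative Volume Theorem} of B\'ar\'any, Katchalski and Pach
\cite{BKP82} measures the intersection. \emph{If every $2d$ members of a finite
family of convex sets meet in a set of volume at least 1, then the whole family
meets in a set of volume at least $c_d>0$.} Nasz\'odi \cite{Nas16} showed that
one may take $c_d=d^{-O(d)}$. An analogous theorem holds for the diameter
\cite{BKP82}.

Dam\'asdi, F\"oldv\'ari and Nasz\'odi \cite{DFN21} proved a colorful volume
theorem with $3d$ color classes and the bound $d^{-O(d^2)}$. They asked whether
$2d$ classes suffice, and whether the bound can be raised to $d^{-O(d)}$. The
number $2d$ was recently reached for the diameter by Ivanov and Nasz\'odi
\cite{IN26}, for the area in the plane by B\'ar\'any, Miraftab and Theocharous
\cite{BMT26}, and for the volume, with the bound $d^{-O(d^2)}$, by Ivanov
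\cite{Iva26}.

Here we prove a colorful theorem with $2d$ classes that does not refer to any
particular way of measuring the intersection.

\subsection{Homothets and size}

For a single family, such a theorem is known. Ivanov and Nasz\'odi \cite{IN22}
found $2d$ members whose intersection lies in a homothet of the intersection of
the whole family, with a ratio of absolute value at most $(2d)^3$.
Almendra-Hern\'andez, Ambrus and Kendall \cite{AAK23} lowered the ratio to
$O(d^2)$.

One containment of this kind controls many quantities at once. Let $\Ball$ be
the Euclidean unit ball. We call a non-negative function $\mu$ on the non-empty
compact convex sets in $\Red$ a \emph{size function of degree $q>0$} if it is
translation invariant and monotone under inclusion,
$\mu(\lambda K)=\lambda^q\mu(K)$ for $\lambda>0$, and
$\mu(K+\epsilon\Ball)\to\mu(K)$ as $\epsilon\to0$. Examples are the volume, the
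surface area and the other intrinsic volumes of positive degree, the diameter
and the width in any norm, and the lattice width.

With several color classes, there is no single body to compare with. The
intersections of the classes may differ arbitrarily in position, scale and
shape, and no affine map normalizes all of them. We show that one of them can
nevertheless be used.

\subsection{Main result: $2d$ color classes}

A \emph{convex body} is a compact convex set with non-empty interior. All
families are non-empty.

\begin{theorem}[Colorful Helly Theorem for Homothets]\label{thm:main}
Let $\C_1,\dots,\C_{2d}$ be finite families of convex bodies in $\Red$, and let
$L_1,\dots,L_{2d}$ be convex bodies with $\bigcap_{C\in\C_i}C\subseteq L_i$ for
each $i$. Then there is a colorful selection
$C_1\in\C_1,\dots,C_{2d}\in\C_{2d}$ and an index $k$ such that
$\bigcap_{i=1}^{2d}C_i$ is contained in a translate of $25d^3L_k$.
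\end{theorem}

One may take $L_i$ to be the intersection of $\C_i$ whenever this set has
non-empty interior. In the customary Helly-type form, we obtain the following.

\begin{cor}[Colorful Quantitative Helly Theorem for All Size Functions]
\label{cor:size}
Let $\mu$ be a size function of degree $q$, and let $\C_1,\dots,\C_{2d}$ be
finite families of convex bodies in $\Red$. Assume that the intersection of
every colorful selection is non-empty and has size at least 1. Then, for some
$k$, the set $\bigcap_{C\in\C_k}C$ is non-empty and has size at least
$(25d^3)^{-q}$.
\end{cor}

The case of the volume answers both questions of \cite{DFN21}. For the surface
area, for instance, we know of no earlier colorful theorem with $2d$ classes.

The main new point of the proof is the choice of $k$. We pick the colorful
selection at random, with probabilities given by determinants. It turns out
that the expected diameter of its intersection, measured in a norm attached to
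the $k$-th class, is bounded by ratios of \emph{mixed volumes} of certain
high-dimensional polytopes. The Alexandrov--Fenchel inequality then yields a
partial order on the color classes, and a minimal class serves as $k$.

We do not determine the best ratio in Theorem~\ref{thm:main}. For the diameter,
our bound does not reach the order $d^{-1/2}$ conjectured in \cite{BKP82} and,
in colorful form, in \cite{DS21}.

\subsection{Matroids in place of color classes}

Kalai and Meshulam \cite{KM05} extended the Colorful Helly Theorem by replacing
colorful selections with the independent sets of a matroid. By a different and
elementary argument, we obtain a matroid theorem for homothets. In the colorful
case it needs $2d+1$ classes. In return, the ratio is smaller, and the center of
the homothety lies in the intersection. We interpret the intersection of no sets
as $\Red$.

\begin{theorem}[Matroid Helly Theorem for Homothets]\label{thm:matroid}
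Let $\C$ be a finite family of convex bodies in $\Red$ that is the ground set of
a matroid of positive rank. Assume that every independent subfamily of at most
$d+1$ members has an interior point in common. Then there is an independent
subfamily $\Si$ of at most $2d$ members with the following property. If $K$ is
the intersection of all members outside the closure of $\Si$, then, for some
$c\in K$,
\[
\bigcap_{C\in\Si}C\subseteq c+6(d+1)^2(K-c).
\]
\end{theorem}

For the volume, the extra class can be saved.

\begin{theorem}[Matroid Quantitative Volume Theorem]\label{thm:matroidvol}
Let $\C$ be a finite family of convex bodies in $\Red$ that is the ground set of
a matroid. Assume that the intersection of every independent subfamily of at
most $2d$ members has volume at least 1. Then there is a subfamily of rank at
most $2d-1$ such that the members outside it have an intersection of volume at
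least $\frac18\bigl(6(d+1)^2\bigr)^{-d}$.
\end{theorem}

Sarkar, Xue and Sober\'on \cite{SXS21} proved such a theorem with rank
$d(d+3)/2-1$, and asked whether $2d-1$ is possible.

\subsection{Earlier results and simple observations}

The number $2d$ in Theorem~\ref{thm:main} cannot be lowered, whatever the ratio.
Take the $2d$ half-spaces that define a small cube, intersect each with a huge
cube, and let every color class consist of these $2d$ sets. Any $2d-1$ of them
have an arbitrarily long intersection. The ratio must be at least of order
$\sqrt d$, since a volume loss of order $d^{-d/2}$ is unavoidable even for a
single family \cite{Nas16}.

Colorful theorems for wide classes of functions, with many more color classes,
are due to Rolnick and Sober\'on \cite{RS17}.

The proof of Theorem~\ref{thm:main} builds on several ideas of Ivanov
\cite{Iva26}. He splits the colors into two groups of $d$, takes a basis of
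normal vectors from one group, and balances it with the other. He proves by a
wall-crossing argument that the determinant-weighted number of colorful cones
covering a vector is constant, and he uses an affine identity to control the
right-hand sides of the inequalities. Lemmas~\ref{lem:convex} and
\ref{lem:identity} below are in that spirit. To our knowledge, the
interpretation of these constants as mixed volumes is new, as is the resulting
exchange inequality (Lemma~\ref{lem:exchange}).

In the proofs of Theorems~\ref{thm:matroid} and \ref{thm:matroidvol}, the count
of $d$ basis vectors and $d$ balancing vectors goes back to \cite{Nas16}. The
use of an extremal selection follows Lov\'asz, and the auxiliary half-space is
modeled on the lowest ellipsoid of \cite{DFN21}.

Section~\ref{sec:prelim} collects the tools, in particular the exchange
inequality. The theorems are proved in Section~\ref{sec:proofs}.

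\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. The support function of $C$ is $h_C$, and
$\pos A$ is the cone generated by $A$. Vectors are always taken from lists, and
equal vectors in different positions are regarded as different.

\subsection{John's ellipsoid}

\begin{theorem}[John \cite{Jo48}]\label{thm:john}
If $\Ball$ is the ellipsoid of largest volume in the convex body $L$, then there
are unit vectors $u_m$ with $h_L(u_m)=1$ and numbers $c_m>0$ such that
$\sum c_mu_m=0$ and $\sum c_mu_mu_m^T$ is the identity matrix. In particular,
$\sum c_m=d$.
\end{theorem}

\subsection{Balanced systems}

A \emph{balanced system} is a finite list $\Vi$ of pairs $(v,h)$, where
$0\neq v\in\Red$ and $h\in\R$, such that
\[
\sum_{(v,h)\in\Vi}v=0,\qquad\sum_{(v,h)\in\Vi}h=1.
\]
We read $(v,h)$ as the inequality $\ip vx\le h$, and we put
$\|x\|_{\Vi}=\sum_{(v,h)\in\Vi}|\ip vx|$. An affine change of coordinates takes
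balanced systems to balanced systems.

\begin{lemma}\label{lem:system}
Let $\C$ be a finite family of convex bodies whose intersection lies in the
convex body $L$, and let $\theta>1$. Then there is a balanced system $\Vi$ such
that each of its inequalities holds on some member of $\C$, and
$\{x:\|x\|_{\Vi}\le1\}$ lies in a translate of $\theta dL$.
\end{lemma}

\begin{proof}
We may assume that $L$ is as in Theorem~\ref{thm:john}. The function
\[
\phi(u)=\inf\Bigl\{\sum_{C\in\C}h_C(v_C):\sum_{C\in\C}v_C=u\Bigr\}
\]
is sublinear, and $\phi\le h_C$ for every $C\in\C$. So either $\phi$ is
identically $-\infty$, or it is the support function of a set contained in every
member of $\C$. In both cases $\phi\le h_L$. Thus we can write
$u_m=\sum_Cv_{m,C}$ with $\sum_Ch_C(v_{m,C})<\theta$.

Take the pairs $\frac{c_m}{\theta d}\bigl(v_{m,C},h_C(v_{m,C})\bigr)$ with
$v_{m,C}\ne0$. Their vectors sum to zero, and their right-hand sides sum to less
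than 1. Increase one right-hand side to obtain a balanced system $\Vi$. For
$x\neq0$,
\[
\theta d\,\|x\|_{\Vi}\ge\sum c_m|\ip{u_m}x|\ge\frac1{|x|}\sum c_m\ip{u_m}x^2=|x|.
\]
Hence $\{x:\|x\|_{\Vi}\le1\}\subseteq\theta d\,\Ball\subseteq\theta dL$.
\end{proof}

\subsection{Mixed volumes}

For compact convex sets $D_1,\dots,D_n$ in $\R^N$ and $t_i\ge0$, the volume of
$\sum t_iD_i$ is a homogeneous polynomial of degree $N$. The coefficient of
$\prod t_i^{\delta_i}$ is $N!/\prod\delta_i!$ times the mixed volume in which
$D_i$ appears $\delta_i$ times. Mixed volumes are non-negative, symmetric and
Minkowski linear in each argument. We fix $N-2$ arguments and write $V(X,Y)$ for
the mixed volume as a function of the other two.

\begin{theorem}[Alexandrov--Fenchel inequality, see {\cite[Section~7.3]{Sch14}}]
For compact convex sets $X$ and $Y$, we have $V(X,Y)^2\ge V(X,X)V(Y,Y)$.
\end{theorem}

Applying this to $X$ and $sY+s^{-1}Z$ with $s>0$, we get
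\[
\bigl(sV(X,Y)+s^{-1}V(X,Z)\bigr)^2\ge2V(X,X)V(Y,Z).
\]
Taking the infimum over $s$ gives Fenchel's inequality
\begin{equation}\label{eq:fenchel}
V(X,X)\,V(Y,Z)\le2\,V(X,Y)\,V(X,Z).
\end{equation}

\subsection{Covering bases}\label{sec:covering}

Let $V_1,\dots,V_n$ be finite lists of vectors that together span $\Red$, each
list having sum zero. A \emph{basis} is a set of $d$ linearly independent
entries of these lists. It has \emph{type} $\alpha=(\alpha_1,\dots,\alpha_n)$ if
$\alpha_i$ of its vectors come from $V_i$. Fix a vector $u$ that is not in the
span of any $d-1$ entries, and set
\[
f(\alpha)=\sum_{\substack{A\text{ of type }\alpha\\ u\in\pos A}}|\det A|,
\qquad
\tilde f(\alpha)=\sum_{A\text{ of type }\alpha}|\det A|.
\]
Every basis has exactly one signing whose cone contains $u$. So $\tilde f$ is
the function $f$ of the lists $V_i\cup-V_i$.

Replacing an entry $v$ by two copies of $v/2$ changes neither $f$ nor
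$\tilde f$. We may therefore give all lists the same length, as large as we
like.

\begin{lemma}\label{lem:polynomial}
Assume that every list has length $\ell+1\ge d+2$. Then there are polytopes
$Q_1,\dots,Q_n$ in $\R^{n\ell-d}$, not depending on $u$, such that for all
$t_1,\dots,t_n>0$,
\[
\V\Bigl(\sum_{i=1}^nt_iQ_i\Bigr)=
\sum_\alpha f(\alpha)\prod_{i=1}^n\frac{t_i^{\,\ell-\alpha_i}}{(\ell-\alpha_i)!}.
\]
In particular, $f$ does not depend on $u$.
\end{lemma}

\begin{proof}
Consider vectors $s=(s_v)$ with one coordinate for each entry of the lists, so
that the coordinates form $n$ blocks. Let $H$ be the $n\ell$-dimensional
subspace on which all block sums vanish. We measure volume in $H$, and in its
translates, by deleting one coordinate from each block. The result does not
depend on which ones are deleted.

The map $Tx=(\ip vx)_v$ embeds $\Red$ in $H$. Let $\pi$ be the quotient map by
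$T\Red$. Normalize the volume in $\pi H$ so that
$\V(\pi X)=\V(X+T[0,1]^d)$ whenever $X$ lies in a complement of $T\Red$ in $H$.
Let $\Delta_i$ be the standard simplex in the $i$-th block, and let $Q_i$ be a
translate of $\pi\Delta_i$ lying in $\pi H$. Then $\sum t_iQ_i$ is a translate
of $\pi\Delta$, where
\[
\Delta=\sum t_i\Delta_i=\{s\ge0:\text{the $i$-th block sum is $t_i$ for each $i$}\}.
\]

For a basis $A$ of type $\alpha$, let $\Phi_A$ be the face of $\Delta$ on which
$s_v=0$ for all $v\in A$. Choose the deleted coordinates outside $A$. Then
$\Phi_A$ becomes a product of simplices in the coordinate subspace complementary
to $A$, and so
\[
\V(\pi\Phi_A)=|\det A|\prod_{i=1}^n\frac{t_i^{\,\ell-\alpha_i}}{(\ell-\alpha_i)!}.
\]

It remains to show that the sets $\pi\Phi_A$ with $u\in\pos A$ tile
$\pi\Delta$. This is the usual tiling of a projection by extremal faces
(cf.~\cite{BS92}). For $s\in\Delta$, the fiber of $\pi$ through $s$ meets
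$\Delta$ in a copy of the polytope
\[
P_s=\{x\in\Red:\ip vx\le s_v\text{ for all }v\}.
\]
We have $\pi s\in\pi\Phi_A$ exactly when the inequalities of $A$ are all tight
at a point of $P_s$. The faces of $\Delta$ with $d+1$ vanishing coordinates have
dimension $n\ell-d-1$. Hence, for almost all $\pi s$, at most $d$ inequalities
are tight at any point of $P_s$.

For such an $s$, the function $\ip ux$ attains its maximum over $P_s$ at a
vertex, and the tight inequalities there form a basis $A$ with $u\in\pos A$. By
the choice of $u$, it lies in the interior of $\pos A$, so the maximizer is
unique. Any basis $A'$ with $u\in\pos A'$ and $\pi s\in\pi\Phi_{A'}$ also gives
a maximizer, whence $A'=A$.
\end{proof}

\subsection{An order on the colors}

From now on, $n=2d$. Let $e_1,\dots,e_{2d}$ be the standard basis of $\R^{2d}$.
Write $\one_I=\sum_{i\in I}e_i$ and $\one=\one_{[2d]}$, and put
\[
w(\gamma)=\sum_{\alpha+\beta=\gamma}f(\alpha)\tilde f(\beta),\qquad
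w_0=w(\one),\qquad w_{ik}=w(\one-e_i+e_k).
\]

\begin{lemma}[Exchange inequality]\label{lem:exchange}
For all $i,j,k\in[2d]$, we have $w_{ij}w_{jk}\le2w_0w_{ik}$. If $w_0>0$, then
there is a $k$ such that $w_{ik}<2w_0$ for every $i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:polynomial} to the lists $V_i$ and to the lists
$V_i\cup-V_i$, all split to the same length $\ell+1$. We obtain polytopes $Q_i$
and $\tilde Q_i$. Set $D_i=Q_i\times\tilde Q_i\subset\R^N$, where
$N=4d\ell-2d$. The volume of $\sum t_iD_i$ is the product of the two
polynomials.

Let $\gamma$ be a non-negative integer vector with $\sum\gamma_i=2d$. By
comparing coefficients, the mixed volume $m_\ell(\gamma)$ in which $D_i$ appears
$2\ell-\gamma_i$ times satisfies
\[
N!\,m_\ell(\gamma)=\sum_{\alpha+\beta=\gamma}f(\alpha)\tilde f(\beta)
\prod_{i=1}^{2d}\binom{2\ell-\gamma_i}{\ell-\alpha_i}.
\]
As $\ell\to\infty$, the $i$-th binomial coefficient divided by
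$\binom{2\ell}{\ell}$ tends to $2^{-\gamma_i}$. Thus $m_\ell(\gamma)$,
multiplied by a positive factor that does not depend on $\gamma$, tends to
$w(\gamma)$.

Start from $2\ell-1$ copies of each of $D_1,\dots,D_{2d}$, remove one copy of
$D_j$ and one of $D_k$, and use the rest as the fixed arguments of $V$. Then
\begin{align*}
V(D_j,D_k)&=m_\ell(\one), & V(D_j,D_j)&=m_\ell(\one-e_j+e_k),\\
V(D_i,D_k)&=m_\ell(\one-e_i+e_j), & V(D_i,D_j)&=m_\ell(\one-e_i+e_k).
\end{align*}
The first claim follows from \eqref{eq:fenchel} with $X=D_j$, $Y=D_i$ and
$Z=D_k$, by letting $\ell\to\infty$.

Write $i\prec k$ if $w_{ik}\ge2w_0$. This relation is transitive by the first
claim, and it is irreflexive because $w_{kk}=w_0>0$. Any minimal element $k$ has
the required property.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{A colorful theorem for linear inequalities}

Theorem~\ref{thm:main} will follow from the next statement.

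\begin{proposition}\label{prop:linear}
Let $\Vi_1,\dots,\Vi_{2d}$ be balanced systems in $\Red$. Then there is an index
$k$ and a choice of one inequality from each system such that any two common
solutions $x,x'$ of the chosen inequalities satisfy
\[
\|x-x'\|_{\Vi_k}\le4(d+1)(4d-1).
\]
\end{proposition}

We may assume \emph{general position}: any $d$ vectors from $d$ different
systems are linearly independent. Indeed, suppose that the proposition fails.
For each $k$ and each choice of inequalities, fix two solutions that violate the
bound. Increase all right-hand sides slightly, and rescale each system so that
it is balanced again. The finitely many fixed points are now strict solutions,
and they still violate the bound. Next, apply to the vectors of $\Vi_i$ a linear
map $T_i$ close to the identity. The systems remain balanced and remain a
counterexample, and they are in general position for almost all
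$(T_1,\dots,T_{2d})$.

Let $V_i$ be the list of vectors of $\Vi_i$, and use the notation of
Section~\ref{sec:covering}. For a $d$-element set $I\subset[2d]$, an
\emph{$I$-basis} consists of one pair from each $\Vi_i$ with $i\in I$. Let $x_A$
be the point at which the inequalities of the $I$-basis $A$ are all tight.

Call $u$ \emph{$I$-generic} if it avoids the hyperplanes spanned by the facets
of the cones of the $I$-bases. Write $f_I=f(\one_I)$. By
Lemma~\ref{lem:polynomial} and local constancy,
\begin{equation}\label{eq:cover}
\sum_{A:\,u\in\pos A}|\det A|=f_I
\end{equation}
for every $I$-generic $u$, where the sum runs over $I$-bases. Taking $u$ inside
one of the cones shows that $f_I>0$. For $I$-generic $u$, let
\[
y_I(u)=\sum_{A:\,u\in\pos A}|\det A|\,x_A.
\]
Let $g_I$ be the support function of the convex hull of the finitely many points
$y_I(u)$. In particular, $g_I$ is sublinear.

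\begin{lemma}\label{lem:convex}
If $u$ is $I$-generic, then $g_I(u)=\ip u{y_I(u)}$. Moreover, for every
$u\in\Red$, there is an $I$-basis $A$ with $u\in\pos A$ and
$f_I\ip u{x_A}\le g_I(u)$.
\end{lemma}

\begin{proof}
For the first claim, we need to show $\ip u{y_I(u')}\le\ip u{y_I(u)}$ for every
$I$-generic $u'$. After a small change of $u'$, the segment from $u'$ to $u$
crosses the hyperplanes one at a time.

Consider a crossing point. If it is on the boundary of the cone of an $I$-basis,
then it is in the relative interior of exactly one facet of that cone. We group
the bases according to the $d-1$ pairs $F$ that generate this facet. Let $i$ be
the color missing from $F$. The group of $F$ consists of the bases
$F\cup\{(v,h)\}$ with $(v,h)\in\Vi_i$.

Let $\nu$ be the normal vector of the hyperplane with
$|\det(F,v)|=|\ip\nu v|$ for all $v$, oriented so that $\ip\nu u>0$. At the
crossing, the bases with $\ip\nu v>0$ enter the sum defining $y_I$, and those
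with $\ip\nu v<0$ leave it. If the inequalities of $F$ are tight at $x_0$, then
\[
x_{F\cup\{(v,h)\}}=x_0+\frac{h-\ip v{x_0}}{\ip\nu v}\,\nu.
\]
Since $\Vi_i$ is balanced, the group of $F$ changes $y_I$ by
\[
\sum_{(v,h)\in\Vi_i}\Bigl(\ip\nu v\,x_0+\bigl(h-\ip v{x_0}\bigr)\nu\Bigr)=\nu.
\]
So $\ip u{y_I(\cdot)}$ does not decrease along the segment, which proves the
first claim.

For the second claim, take an $I$-generic $u'$ so close to $u$ that every cone
of an $I$-basis containing $u'$ also contains $u$. Then
\[
\sum_{A:\,u'\in\pos A}|\det A|\,\ip u{x_A}=\ip u{y_I(u')}\le g_I(u),
\]
and the weights $|\det A|$ sum to $f_I$ by \eqref{eq:cover}.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $S\subseteq[2d]$ have $d+1$ elements, let $j\in S$, and let
$I=S\setminus\{j\}$. Then
\[
\sum_{(v,h)\in\Vi_j}\bigl(f_Ih+g_I(-v)\bigr)=\sum_{i\in S}f_{S\setminus\{i\}}.
\]
\end{lemma}

\begin{proof}
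Consider a choice of pairs $(v_i,h_i)\in\Vi_i$, $i\in S$. Let $\delta_i>0$ be
the absolute value of the determinant of the vectors other than $v_i$. Call the
choice \emph{positive} if $\sum_{i\in S}\delta_iv_i=0$. By Cramer's rule, for
any fixed $i\in S$, this holds exactly when $-v_i$ lies in the cone of the other
$d$ vectors. By general position, $-v_i$ is $(S\setminus\{i\})$-generic.

For a positive choice, let $A$ be the $I$-basis that it contains. Then
\[
|\det A|\,\bigl(h_j-\ip{v_j}{x_A}\bigr)
=\delta_jh_j+\sum_{i\in I}\delta_i\ip{v_i}{x_A}=\sum_{i\in S}\delta_ih_i.
\]
By \eqref{eq:cover} and Lemma~\ref{lem:convex}, the left-hand side of the lemma
is therefore the sum of $\sum_{i\in S}\delta_ih_i$ over all positive choices.

Fix $i$ and the pair $(v_i,h_i)$. By \eqref{eq:cover}, the sum of $\delta_i$
over the positive choices containing this pair is $f_{S\setminus\{i\}}$. The
numbers $h_i$ in $\Vi_i$ sum to 1, and the lemma follows.
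\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
By general position, $w_0>0$. Let $k$ be given by Lemma~\ref{lem:exchange}.

Take a $d$-element set $J\subset[2d]$, its complement $I$, and a $J$-basis
$B=\{(v_j,h_j):j\in J\}$. Let $B_j$ be $B$ without its $j$-th pair, and set
\[
\lambda_j=\frac1{|\det B|}\sum_{v\in V_k}|\det(B_j,v)|\quad(j\in J),
\qquad
\kappa(B)=\sum_{j\in J}\lambda_j\Bigl(h_j+\frac{g_I(-v_j)}{f_I}\Bigr).
\]
Expanding each $v\in V_k$ in the basis $B$ by Cramer's rule gives
\begin{equation}\label{eq:dominate}
\|x\|_{\Vi_k}\le\sum_{j\in J}\lambda_j|\ip{v_j}x|\qquad\text{for all }x\in\Red.
\end{equation}

Apply Lemma~\ref{lem:convex} to $u=-\sum_{j\in J}\lambda_jv_j$. We obtain an
$I$-basis $A=\{(v_i,h_i):i\in I\}$ and numbers $\lambda_i\ge0$ with
$u=\sum_{i\in I}\lambda_iv_i$. Since $g_I$ is sublinear,
\[
\sum_{i\in I}\lambda_ih_i=\ip u{x_A}\le\frac{g_I(u)}{f_I}
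\le\sum_{j\in J}\lambda_j\frac{g_I(-v_j)}{f_I}.
\]
Thus $A\cup B$ contains one inequality of each color, and
\[
\sum_{i=1}^{2d}\lambda_iv_i=0,\qquad\sum_{i=1}^{2d}\lambda_ih_i\le\kappa(B).
\]
If $x$ solves these inequalities, then the numbers $\lambda_i(h_i-\ip{v_i}x)$
are non-negative, and their sum is at most $\kappa(B)$. By \eqref{eq:dominate},
any two solutions satisfy
\begin{equation}\label{eq:twokappa}
\|x-x'\|_{\Vi_k}\le2\kappa(B).
\end{equation}

We now average $\kappa(B)$ over all $J$ and all $J$-bases $B$, with the weights
$f_I|\det B|$. The total weight is $\sum_Jf(\one_I)\tilde f(\one_J)=w_0$. We have
\[
f_I|\det B|\,\kappa(B)=\sum_{j\in J}
\Bigl(\sum_{v\in V_k}|\det(B_j,v)|\Bigr)\bigl(f_Ih_j+g_I(-v_j)\bigr).
\]
In the $j$-th term, the first factor depends only on $B_j$, and the second only
on $(v_j,h_j)$. So the two factors can be summed separately.

Write $J'=J\setminus\{j\}$. The sum of the first factor over all $B_j$ is
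$\tilde f(\one_{J'}+e_k)$ if $k\notin J'$, and twice this number if $k\in J'$.
By Lemma~\ref{lem:identity}, the sum of the second factor over $\Vi_j$ is
$\sum_{i\notin J'}f(\one-\one_{J'}-e_i)$. Each $(d-1)$-element set $J'$ arises
from $d+1$ pairs $(J,j)$. Therefore,
\begin{align*}
\sum_{J,B}f_I|\det B|\,\kappa(B)
&\le2(d+1)\sum_{i=1}^{2d}\ \sum_{J'\not\ni i}
f(\one-\one_{J'}-e_i)\,\tilde f(\one_{J'}+e_k)\\
&\le2(d+1)\sum_{i=1}^{2d}w_{ik}\ \le\ 2(d+1)(4d-1)\,w_0.
\end{align*}
In the last step, we used $w_{kk}=w_0$ and $w_{ik}<2w_0$ for $i\ne k$. Hence
$\kappa(B)\le2(d+1)(4d-1)$ for some $B$, and \eqref{eq:twokappa} completes the
proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\Gamma=4(d+1)(4d-1)$ and $\theta=25d^2/\Gamma$. Since
$25d^2-\Gamma=(3d-2)^2>0$, we have $\theta>1$. Lemma~\ref{lem:system} gives a
balanced system $\Vi_i$ for each $\C_i$ and $L_i$. Apply
Proposition~\ref{prop:linear}, and let $C_i\in\C_i$ be a member on which the
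$i$-th chosen inequality holds.

If $\bigcap C_i$ is empty, there is nothing to prove. Otherwise, fix a point
$x'$ in it. Then
\[
\bigcap_{i=1}^{2d}C_i\subseteq x'+\Gamma\{x:\|x\|_{\Vi_k}\le1\},
\]
and the right-hand side lies in a translate of $\Gamma\theta dL_k=25d^3L_k$.
\qed

\subsection{Proof of Corollary~\ref{cor:size}}

Suppose that the conclusion fails. Let $L_i$ be a small neighborhood of the
intersection of $\C_i$ if this set is non-empty, and a small ball otherwise. We
can choose these bodies so that $\mu(L_i)<(25d^3)^{-q}$ for all $i$. By
Theorem~\ref{thm:main}, some colorful intersection is then empty or has size
less than 1, a contradiction.
\qed

\subsection{Proof of Theorem~\ref{thm:matroid}}

By Helly's Theorem applied to the interiors, every independent subfamily has an
interior point in common. Choose $R$ so that all members lie in $R\Ball$, and
let $\epsilon=1/(3(d+1))$.

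A \emph{configuration} consists of a basis $b=(b_1,\dots,b_d)$ of $\Red$ and of
further vectors $z_1,\dots,z_m$, where $m\ge0$. Each of these $d+m$ vectors is
assigned to a member of $\C$, and the members used must form an independent set
$\Si$. Several vectors may be assigned to the same member.

Let $\sigma$ be the sum of the $d+m$ vectors. Let $\tau$ be the sum of the
numbers $h_C(v)$, where $v$ runs over these vectors and $C$ is the member to
which $v$ is assigned. Denote by $\|v\|_b$ the largest absolute value of a
coordinate of $v$ in the basis $b$. This norm is the support function of the
cross-polytope
\[
D=\Bigl\{x:\sum_{i=1}^d|\ip{b_i}x|\le1\Bigr\},
\qquad\V(D)=\frac{2^d}{d!\,|\det b|}.
\]
Set $\eta=\epsilon\sum_l\|z_l\|_b$. The \emph{value} of the configuration is
\[
F=\log|\det b|+\min\{\eta,1\}-\tau-\frac{R^2}2|\sigma|^2.
\]

\begin{lemma}\label{lem:optimal}
The value attains its maximum at a configuration with $m\le d$. For such a
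configuration, the following hold with $c=-R^2\sigma$.
\begin{enumerate}
\item[(a)] $c+\epsilon D\subseteq C$ whenever $\Si\cup\{C\}$ is independent, in
particular for $C\in\Si$.
\item[(b)] $\bigcap_{C\in\Si}C\subseteq c+2(d+1)D$.
\item[(c)] $0\le F+d-\log|\det b|\le3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Zero vectors among the $z_l$ may be discarded. If $m\ge d+2$, then the vectors
$(z_l,\|z_l\|_b)\in\R^{d+1}$ satisfy a linear relation, whose coefficients
$\gamma_l$ take both signs. Replacing each $z_l$ by $(1+t\gamma_l)z_l$ preserves
$\sigma$ and $\eta$, and changes $\tau$ linearly in $t$. So we can make one of
the $z_l$ vanish without decreasing $F$. Thus it is enough to consider
$m\le d+1$.

There is a $\rho>0$ such that the intersection of every non-empty independent
subfamily contains a ball of radius $\rho$, necessarily centered in $R\Ball$.
Hence $\tau\ge\rho\Lambda-R|\sigma|$, where $\Lambda$ is the total length of the
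$d+m$ vectors. It follows that $F\le\log|\det b|+3/2-\rho\Lambda$. So, on a
superlevel set of $F$, the vectors are bounded and $|\det b|$ is bounded away
from zero. Therefore the maximum is attained.

We claim that $\eta<1$ at every maximizer. Otherwise, reduce to $m\le d+1$ as
above, which keeps $\eta\geq1$. Then some $z_l$ has a coordinate, say the
$i$-th, of absolute value at least 3. Exchanging the roles of $z_l$ and $b_i$
increases the first term of $F$ by at least $\log3>1$, decreases the second by
at most 1, and keeps the others. This is a contradiction.

Take a maximizer with $m$ minimal, and suppose that $\sum\gamma_lz_l=0$, where
some $\gamma_l$ is negative. Replace each $z_l$ by $(1+t\gamma_l)z_l$. As long
as $\eta<1$, the value is an affine function of $t$, and it is constant because
$t=0$ is a maximum. Increasing $t$, we reach a maximizer with $\eta=1$ or with
fewer vectors. Both are impossible. So the $z_l$ are linearly independent, and
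$m\le d$.

To prove (a), add a new vector $tv$, assigned to $C$. The derivative of $F$ at
$t=0^+$ is not positive, that is,
\[
\epsilon\|v\|_b-h_C(v)+\ip cv\le0.
\]
As $v$ is arbitrary, $c+\epsilon D\subseteq C$. In particular $|c|\le R$, and so
$|\sigma|\le1/R$.

Multiplying all vectors by a common positive factor does not change $\eta$.
Differentiating in this factor gives $\tau=d-R^2|\sigma|^2$. Hence
$F=\log|\det b|+\eta-d+\frac12R^2|\sigma|^2$, which yields (c).

Finally, let $x\in\bigcap_{C\in\Si}C$. The $d+m$ numbers $h_C(v)-\ip vx$ are
non-negative, and their sum is $\tau-\ip\sigma x\le d+1$. By (a), the same holds
with $c$ in place of $x$. Hence $\sum_i|\ip{b_i}{x-c}|\le2(d+1)$, proving (b).
\end{proof}

The configuration of Lemma~\ref{lem:optimal} uses at most $2d$ members. By (a),
we have $c\in K$ and $\epsilon D\subseteq K-c$. Theorem~\ref{thm:matroid} now
follows from (b), since $2(d+1)/\epsilon=6(d+1)^2$.
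\qed

\subsection{Proof of Theorem~\ref{thm:matroidvol}}

We may assume that the matroid has rank at least $2d$. Since $d+1\le2d$,
Lemma~\ref{lem:optimal} applies to $\C$. Let $F_0$ be the maximum value, and let
$D_0$ be the cross-polytope of the configuration given by the lemma. By (b) and
our assumption, $\V(D_0)\ge(2d+2)^{-d}$.

For each non-empty independent subfamily, take the smallest last coordinate of a
point in its intersection. Let $p_0$ be the largest of these numbers, and let
$\mathcal T$ be a subfamily attaining it. For $p>p_0$, add to $\C$ the convex
body
\[
H_p=\{x\in R\Ball:x_d\le p\},
\]
and declare a subfamily independent if its members in $\C$ are independent.
Every independent subfamily still has an interior point in common. Let $F(p)$ be
the maximum value of a configuration in this larger family. The function $F(p)$
has three properties.

First, it is continuous. Indeed, $h_{H_p}(v)$ is concave in $p$, so $F(p)$ is a
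finite supremum of convex functions on $(p_0,\infty)$, and hence is convex.

Second, $F(p)=F_0$ for $p\ge R$. In this range $H_p$ contains every member of
$\C$. So the vectors assigned to $H_p$ can be reassigned to a member of $\C$,
keeping independence, without increasing $\tau$.

Third, $F(p)\to\infty$ as $p\downarrow p_0$. To see this, apply
Lemma~\ref{lem:optimal} to $\mathcal T\cup\{H_p\}$, with all subfamilies
independent. The volume of its intersection tends to zero. By (a), so does
$\V(D)$, and by (c), the value of the configuration tends to infinity. This
value is at most $F(p)$.

Consequently, there is a $p$ with $F(p)=F_0+1/2$. Consider the configuration
that Lemma~\ref{lem:optimal} gives for this $p$, with cross-polytope $D$. Its
value exceeds $F_0$, so one of its at most $2d$ vectors is assigned to $H_p$.
Thus it uses at most $2d-1$ members of $\C$. Their closure in $\C$ has rank at
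most $2d-1$, and by (a), every member outside this closure contains
$c+\epsilon D$.

Applying (c) to both configurations, we obtain $\V(D)\ge e^{-2}\V(D_0)$. Hence
\[
\V(\epsilon D)\ge e^{-2}\bigl(3(d+1)\bigr)^{-d}(2d+2)^{-d}
\ge\tfrac18\bigl(6(d+1)^2\bigr)^{-d},
\]
which completes the proof of Theorem~\ref{thm:matroidvol}.
\qed

\end{document}
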